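\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\xlo}{\underline{x}}
\newcommand{\xhi}{\bar{x}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Qmon}{\mathcal{Q}^{\mathrm{mon}}}
\newcommand{\lamstar}{\lambda^{*}}

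\title{\textbf{Optimal Provision under Locally Private Signals:\\
A Quantile Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short constructive proof of the optimal-allocation theorem of
Moosavi Ramezanzadeh and Awan (2026). The theorem says that a planner who
sees only privatized reports, and who must meet a revenue target, should
build a public project exactly when an aggregate posterior score is positive.
The original proof uses weak-\(^*\) compactness and a supporting hyperplane.
Ours rests on one inequality: posterior virtual surplus is smaller than
posterior surplus. It follows that the revenue of the threshold rule, as a
function of the multiplier, is a distribution function up to an additive
constant. The optimal multiplier is one of its quantiles, and optimality is
then a pointwise comparison. The same argument shows that the assumption of
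no mass at the threshold can be dropped if ties are settled by a single
constant lottery.
\end{abstract}

% =====================================================================
\section{Introduction}
\label{sec:introduction}
% =====================================================================

Second-best mechanisms usually maximize a weighted sum of surplus and virtual
surplus \citep{MS83,GH86}. Once the weight is known, optimality is easy to
check. The work lies in showing that some weight, together with some
incentive-compatible treatment of ties, meets the budget exactly. Local
privacy makes this step more delicate. A noisy channel can map a whole range
of signals to one posterior, so revenue can jump as the weight varies even
when valuations have a smooth density.

\medskip

\citet{MRA26}, henceforth MRA, study a binary public project in this setting.
Their main result, Theorem~4.1, identifies the optimal reduced-form allocation
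as a threshold rule in an aggregate posterior score. They obtain an optimum
from the Banach--Alaoglu theorem, show that the set of attainable
revenue--welfare pairs is closed and convex, extract a multiplier from a
supporting hyperplane, and then identify the optimum with the threshold rule.
This paper constructs the multiplier and the rule directly.

\paragraph{Our Contributions.}
There are two, and one argument delivers both.

\begin{itemize}[leftmargin=1.5em,itemsep=4pt]

\item \textbf{The multiplier is a quantile.}
Signal profiles that raise revenue also raise welfare, so the planner always
builds on them. The remaining profiles lose money and can be ranked by welfare
per unit of loss. The planner cancels the worst of them until the target is
met. This proves MRA's theorem in full. The multiplier comes from the one-sided
limits of a distribution function, with no appeal to compactness, separation,
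duality, or continuity of revenue.

\item \textbf{One lottery settles all ties.}
MRA assume that the score has no mass at the threshold, and they leave the
other case to a separately constructed tie rule. We show that a constant tie
probability always suffices. Under Laplace noise, ties arise for a whole
interval of revenue targets.

\end{itemize}

\paragraph{Related literature.}
The ingredients of the proof are classical, and our contribution is the
reduction of MRA's problem to them. Ranking by a ratio and randomizing at a
quantile is the construction behind the lemma of \citet{NP33}, as presented in
\citet[Theorem~3.2.1]{LR05}, and behind the fractional knapsack rule of
\citet{Dantzig57}. The pointwise verification is the usual sufficiency
argument for a multiplier \citep{Everett63}. The monotonicity facts are those
of \citet{KR56} and \citet{Milgrom81}, and the payment formula is that of
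\citet{Myerson81}. We prove each of these steps in the form needed.

\medskip

The closest arguments come from bilateral trade.
\citet[Theorem~2]{MS83} observe that raising the weight on virtual surplus
cancels only trades that lose money, and we borrow this observation. They then
prove that revenue is continuous in the weight and apply the intermediate value
theorem. That continuity fails under privacy noise
(Example~\ref{ex:laplace}). \citet{SLW26} note that virtual surplus is
nonpositive where the score vanishes, and they randomize at the threshold using
the subgradient condition at an optimal dual multiplier. For finite type
spaces, \citet{LQW26} use linear programming duality and mix two Lagrangian
maximizers. Our construction needs no dual problem.

\medskip

Two general tools also produce multipliers: the Kuhn--Tucker theorem in
function space, applied to public goods in \citet[Chapter~3]{Borgers15}, and
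the generalized Neyman--Pearson lemma of \citet{DW51}. Both rest on the convex
separation argument that we avoid. Finally, \citet{PE24} obtain threshold rules
for public goods with binary types and randomly flipped reports in large
populations.

\paragraph{Outline.}
Section~\ref{sec:background} describes the environment, and
Section~\ref{sec:setup} states the assumptions and the planner's problem.
Section~\ref{sec:results} presents the results, and
Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:monotone} proves two
monotonicity lemmas, and Appendix~\ref{app:proofs} proves the theorems. No
result of MRA is used.

% =====================================================================
\section{Background}
\label{sec:background}
% =====================================================================

This section recalls MRA's model and keeps their notation.

\subsection{Agents and Preferences}

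There are \(n\) agents. Their valuations \(X_1,\ldots,X_n\) are independent
draws from a distribution \(F\) with density \(f\) on a compact interval
\(\X=[\xlo,\xhi]\), where \(\xlo<\xhi\). An agent with valuation \(x\) who pays
\(t\) obtains \(qx-t\) when the project is built with probability \(q\).

\subsection{Reports and the Privacy Channel}

Each agent sends a report \(r\in\X\) through a fixed channel, which outputs a
signal with density \(k(\cdot\mid r)\) on a Borel set \(\Y\subseteq\R\). The
function \(k\) is jointly measurable, and the channel acts independently across
agents. The planner sees only the signals \(Y=(Y_1,\ldots,Y_n)\), so an
\emph{allocation} is a measurable map \(q:\Y^n\to[0,1]\). Probabilities and
expectations refer to truthful reporting, under which the signals are
independent with common density
\[
m(y)=\int_{\X}k(y\mid x)f(x)\,dx .
\]

% =====================================================================
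\section{Setup}
\label{sec:setup}
% =====================================================================

\subsection{Structural Assumptions}

\begin{assumption}[Regularity]
\label{ass:regular}
The density \(f\) is positive and continuously differentiable on \(\X\), and
the virtual value \(J(x)=x-(1-F(x))/f(x)\) is weakly increasing.
\end{assumption}

\begin{assumption}[Monotone likelihood ratio property]
\label{ass:mlrp}
The density \(k\) is positive on \(\Y\times\X\), and
\begin{equation}
\label{eq:mlrp}
k(y'\mid x')\,k(y\mid x)\ \ge\ k(y\mid x')\,k(y'\mid x)
\qquad\text{whenever }x\le x',\ y\le y'.
\end{equation}
\end{assumption}

Inequality~\eqref{eq:mlrp} can be read in two ways:
\(k(y\mid x')/k(y\mid x)\) is weakly increasing in \(y\), and
\(k(y'\mid x)/k(y\mid x)\) is weakly increasing in \(x\). MRA also assume that
\(x\mapsto k(\cdot\mid x)\) is continuous in \(L^1\). We do not need this.

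\subsection{Posterior Objects}

The posterior density of a valuation given the signal \(y\) is
\(\pi(x\mid y)=k(y\mid x)f(x)/m(y)\).\footnote{This is defined at every
\(y\in\Y\). Clearly \(m(y)>0\), and \(m(y_0)<\infty\) for some \(y_0\). The
ratio \(k(y\mid x)/k(y_0\mid x)\) is monotone in \(x\) on a compact interval,
hence bounded, so \(m(y)<\infty\).} For a signal profile
\(y=(y_1,\ldots,y_n)\), define posterior surplus and posterior virtual surplus
by
\[
w(y)=\sum_{i=1}^n\int_{\X}x\,\pi(x\mid y_i)\,dx,
\qquad
v(y)=\sum_{i=1}^n\int_{\X}J(x)\,\pi(x\mid y_i)\,dx .
\]
Both functions are measurable, and both are bounded because \(J\) is continuous
on \(\X\). Since \(J(x)<x\) for every \(x<\xhi\),
\begin{equation}
\label{eq:key}
v(y)<w(y)\qquad\text{for every }y\in\Y^n .
\end{equation}
For \(\lambda\ge0\), the \emph{aggregate posterior score} is
\begin{equation}
\label{eq:score}
G_\lambda(y)=w(y)+\lambda v(y)
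=\sum_{i=1}^n\int_{\X}\bigl(x+\lambda J(x)\bigr)\,\pi(x\mid y_i)\,dx .
\end{equation}
Inside expectations we write \(w\), \(v\), and \(q\) for \(w(Y)\), \(v(Y)\),
and \(q(Y)\).

\subsection{The Planner's Problem}

If agent \(i\) reports \(r\) and the others are truthful, the project is built
with probability
\begin{equation}
\label{eq:interim}
Q_i^q(r)=\int_{\Y}\E[q(y_i,Y_{-i})]\,k(y_i\mid r)\,dy_i .
\end{equation}
Let \(\Qmon\) be the set of allocations for which every \(Q_i^q\) is weakly
increasing. An allocation is \emph{reduced-form Bayesian incentive compatible}
(BIC) if there are interim payments \(T_i:\X\to\R\) such that
\(xQ_i^q(x)-T_i(x)\ge xQ_i^q(r)-T_i(r)\) for all \(i\) and all \(x,r\in\X\).

Welfare and reduced-form revenue are \(\W(q)=\E[qw]\) and \(\V(q)=\E[qv]\).
Given a revenue target \(R\), the reduced-form problem is
\begin{equation}
\label{eq:problem}
W^*(R)=\sup\bigl\{\W(q):q\in\Qmon,\ \V(q)\ge R\bigr\}.
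\end{equation}
The target is \emph{strictly feasible} if \(\V(q^\circ)>R\) for some
\(q^\circ\in\Qmon\). A number \(\lambda\ge0\) is a \emph{supporting multiplier}
if it defines a supporting line of the attainable revenue--welfare pairs at
\((R,W^*(R))\), that is, if
\begin{equation}
\label{eq:supporting}
\sup_{q\in\Qmon}\bigl\{\W(q)+\lambda(\V(q)-R)\bigr\}=W^*(R).
\end{equation}

\begin{assumption}[No mass at the score threshold]
\label{ass:nomass}
Every supporting multiplier \(\lambda\) satisfies \(\Prob(G_\lambda(Y)=0)=0\).
\end{assumption}

% =====================================================================
\section{Main Results}
\label{sec:results}
% =====================================================================

This section states MRA's theorem and then the constructive result from which
we derive it.

\subsection{The Optimal Allocation}

\begin{theorem}[Optimal posterior-score allocation; MRA, Theorem~4.1]
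\label{thm:main}
Let Assumptions~\ref{ass:regular}, \ref{ass:mlrp}, and \ref{ass:nomass} hold,
and let \(R\) be strictly feasible. For some finite \(\lamstar\ge0\), the rule
\[
q^*=\ind\{G_{\lamstar}>0\}
\]
solves \eqref{eq:problem} and satisfies \(\lamstar(\V(q^*)-R)=0\). This rule is
weakly increasing in each signal, its interim allocations are weakly
increasing, and it is reduced-form BIC.
\end{theorem}

\noindent
\textit{Proof.} Appendix~\ref{app:proof_main}.

\subsection{The Multiplier as a Quantile}

Denote the revenue of the threshold rule with weight \(\lambda\ge0\) by
\[
H(\lambda)=\V\bigl(\ind\{G_\lambda>0\}\bigr).
\]

\begin{theorem}[Explicit multiplier and tie rule]
\label{thm:quantile}
Let Assumptions~\ref{ass:regular} and \ref{ass:mlrp} hold, and let \(R\) be
strictly feasible. Then the minimum
\begin{equation}
\label{eq:lamstar}
\lamstar=\min\{\lambda\ge0:H(\lambda)\ge R\}
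\end{equation}
exists, and there is a constant \(\gamma\in[0,1]\) such that
\[
q_\gamma=\ind\{G_{\lamstar}>0\}+\gamma\,\ind\{G_{\lamstar}=0\}
\]
has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em,itemsep=3pt]
\item \(\V(q_\gamma)\ge R\) and \(\lamstar(\V(q_\gamma)-R)=0\).
\item \(\W(q_\gamma)\ge\W(q)+\lamstar(\V(q)-R)\) for every allocation \(q\).
\item \(q_\gamma\) is weakly increasing in each signal, belongs to \(\Qmon\),
and is reduced-form BIC.
\end{enumerate}
In particular, \(q_\gamma\) solves \eqref{eq:problem}, and \(\lamstar\) is a
supporting multiplier.
\end{theorem}

\noindent
\textit{Proof.} Appendix~\ref{app:proof_quantile}.

\medskip

The reason is inequality~\eqref{eq:key}. A profile with \(v\ge0\) has a
positive score at every weight. A profile with \(v<0\) has a positive score
until \(\lambda\) reaches \(w/|v|\), its welfare per unit of loss. Hence
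\(H(\lambda)\) is the revenue from always building plus the losses avoided on
profiles whose ratio is at most \(\lambda\). The second term is the
distribution function of that ratio when profiles are weighted by their losses,
and \eqref{eq:lamstar} selects a quantile.

\begin{remark}[Tie sets]
\label{rmk:ties}
MRA caution that a constant tie probability might fail to move revenue in the
needed direction (their Remarks~4.2 and C.9). Inequality~\eqref{eq:key} rules
this out. Every tied profile has \(v<0\), so raising \(\gamma\) from zero to one
lowers revenue linearly across the entire jump of \(H\) at \(\lamstar\).
\end{remark}

\begin{example}[Uniform prior with Laplace noise]
\label{ex:laplace}
Let \(X_i\) be uniform on \([0,1]\), and let
\(k(y\mid x)=e^{-|y-x|/b}/(2b)\) on \(\Y=\R\), with \(b>0\).
Assumptions~\ref{ass:regular} and \ref{ass:mlrp} hold. Here \(J(x)=2x-1\), so
\(v=2w-n\) and \(\E[v]=0\). Every signal \(y\le0\) gives the same posterior,
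which is proportional to \(e^{-x/b}\) and has some mean \(a\in(0,1/2)\). Since
\(w=G_0\) is weakly increasing in each signal (Lemma~\ref{lem:monotone}), we
have \(w\ge na\). Equality holds on the event
\(A=\{Y_i\le0\text{ for all }i\}\), which has positive probability.

Where \(v<0\), the ratio \(w/|v|=w/(n-2w)\) is therefore at least
\(\lambda_0=a/(1-2a)>0\), with equality on \(A\). Thus
\[
H(\lambda)=0\quad\text{for }0\le\lambda<\lambda_0,
\qquad
H(\lambda_0)\ge n(1-2a)\,\Prob(A)>0 .
\]
Every target \(R\in(0,H(\lambda_0))\) is strictly feasible and gives
\(\lamstar=\lambda_0\) and \(\gamma=1-R/H(\lambda_0)\). For these targets, no
rule \(\ind\{G_\lambda>0\}\) is optimal. If \(\lambda<\lambda_0\), the rule
misses the target. If \(\lambda\ge\lambda_0\), its revenue exceeds \(R\), so
its welfare is below \(\W(q_\gamma)\) by Theorem~\ref{thm:quantile}(ii).
\end{example}

\begin{remark}[Scope]
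Like MRA's theorem, both results concern the reduced form. We do not revisit
their separate results on signal-measurable transfers, revenue asymptotics,
hierarchical priors, or channel comparisons.
\end{remark}

% =====================================================================
\section{Conclusion}
\label{sec:conclusion}
% =====================================================================

Because information rents are positive, the planner faces a conflict between
welfare and revenue only on profiles that lose money. One ratio orders those
profiles, and the revenue target fixes a quantile of that ratio. Regularity and
monotone likelihood ratios are needed only to make the resulting rule incentive
compatible. Pooling by the privacy channel appears as an atom in the
distribution of the ratio, and a single lottery handles it.

\appendix

% =====================================================================
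\section{Monotonicity and Incentive Results}
\label{app:monotone}
% =====================================================================

This appendix verifies that threshold rules are incentive compatible. Both
readings of \eqref{eq:mlrp} enter through Chebyshev's association inequality.

\begin{lemma}[Monotone reweighting]
\label{lem:chebyshev}
Let \(p_0\) and \(p_1\) be positive probability densities on a Borel subset of
\(\R\), with \(L=p_1/p_0\) weakly increasing. Then \(\int gp_1\ge\int gp_0\)
for every bounded weakly increasing \(g\).
\end{lemma}

\begin{proof}
Let \(Z\) and \(Z'\) be independent with density \(p_0\). Since
\(\E[L(Z)]=1\),
\[
\int gp_1-\int gp_0
=\tfrac12\,\E\bigl[(g(Z)-g(Z'))(L(Z)-L(Z'))\bigr]\ge0 .
\qedhere
\]
\end{proof}

\begin{lemma}[Score rules are incentive compatible]
\label{lem:monotone}
Let Assumptions~\ref{ass:regular} and \ref{ass:mlrp} hold, let
\(\lambda\ge0\), and let \(\phi:\R\to[0,1]\) be weakly increasing. Then
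\(G_\lambda\) and \(q=\phi(G_\lambda)\) are weakly increasing in each signal.
Moreover, \(q\) belongs to \(\Qmon\) and is reduced-form BIC.
\end{lemma}

\begin{proof}
For signals \(y\le y'\), the ratio \(\pi(x\mid y')/\pi(x\mid y)\) is weakly
increasing in \(x\) by \eqref{eq:mlrp}. Lemma~\ref{lem:chebyshev} with
\(g(x)=x+\lambda J(x)\) shows that each summand in \eqref{eq:score} is weakly
increasing in its signal. Hence so are \(G_\lambda\) and \(q\).

For reports \(r\le r'\), apply Lemma~\ref{lem:chebyshev} to \(k(\cdot\mid r)\)
and \(k(\cdot\mid r')\) with \(g(y_i)=\E[q(y_i,Y_{-i})]\). By
\eqref{eq:interim}, \(Q_i^q(r)\le Q_i^q(r')\), so \(q\in\Qmon\).

Finally, set \(T_i(r)=rQ_i^q(r)-\int_{\xlo}^{r}Q_i^q(z)\,dz\). Type \(x\) then
prefers the truth to the report \(r\) by the amount
\(\int_r^x\bigl(Q_i^q(z)-Q_i^q(r)\bigr)\,dz\), which is nonnegative whether
\(r\le x\) or \(r>x\).
\end{proof}

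% =====================================================================
\section{Proofs of the Main Results}
\label{app:proofs}
% =====================================================================

\subsection{Proof of the Quantile Construction}
\label{app:proof_quantile}

\begin{proof}[Proof of Theorem~\ref{thm:quantile}]
Put \(\rho=w/|v|\) where \(v<0\), and \(\rho=+\infty\) elsewhere. Let
\(\lambda\ge0\). Where \(v<0\), we have \(G_\lambda=|v|(\rho-\lambda)\). Where
\(v\ge0\), inequality~\eqref{eq:key} gives \(G_\lambda\ge w>v\ge0\). Thus
\(G_\lambda\) always has the sign of \(\rho-\lambda\), and
\[
H(\lambda)=\E\bigl[v\,\ind\{\rho>\lambda\}\bigr]
=\E[v]+\E\bigl[|v|\,\ind\{\rho\le\lambda\}\bigr].
\]
The last term is the distribution function of a finite measure on \(\R\).
Therefore \(H\) is weakly increasing and right-continuous, with limits
\[
H(\lambda-)=\E\bigl[v\,\ind\{\rho\ge\lambda\}\bigr]
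=\V\bigl(\ind\{G_\lambda\ge0\}\bigr)\quad(\lambda>0),
\qquad
H(\infty)=\E[\max(v,0)].
\]
Strict feasibility gives \(H(\infty)\ge\V(q^\circ)>R\), so the minimum in
\eqref{eq:lamstar} exists.

If \(\lamstar=0\), take \(\gamma=0\), so that \(\V(q_\gamma)=H(0)\ge R\). If
\(\lamstar>0\), then \(H(\lamstar-)\le R\le H(\lamstar)\), and we choose
\(\gamma\in[0,1]\) so that
\[
\V(q_\gamma)=(1-\gamma)H(\lamstar)+\gamma H(\lamstar-)=R .
\]
This proves (i).

For any allocation \(q\), we have \((q_\gamma-q)\,G_{\lamstar}\ge0\) at every
profile. Taking expectations gives
\[
\W(q_\gamma)+\lamstar\V(q_\gamma)\ge\W(q)+\lamstar\V(q).
\]
Since \(\lamstar\V(q_\gamma)=\lamstar R\) by (i), this is (ii). Part (iii) is
Lemma~\ref{lem:monotone} with \(\phi(s)=\ind\{s>0\}+\gamma\,\ind\{s=0\}\).

By (i) and (iii), \(q_\gamma\) is feasible in \eqref{eq:problem}, and by (ii)
no feasible allocation has higher welfare. Hence \(\W(q_\gamma)=W^*(R)\).
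Since (ii) holds with equality at \(q=q_\gamma\), the multiplier \(\lamstar\)
satisfies \eqref{eq:supporting}.
\end{proof}

\subsection{Proof of the Optimal-Allocation Theorem}
\label{app:proof_main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(\lamstar\) and \(q_\gamma\) from Theorem~\ref{thm:quantile}. Because
\(\lamstar\) is a supporting multiplier, Assumption~\ref{ass:nomass} gives
\(q^*=q_\gamma\) almost surely, so the two rules have the same welfare and
revenue. Lemma~\ref{lem:monotone} with \(\phi(s)=\ind\{s>0\}\) shows that
\(q^*\) is weakly increasing in each signal, belongs to \(\Qmon\), and is
reduced-form BIC. Hence \(q^*\) solves \eqref{eq:problem}, and
\(\lamstar(\V(q^*)-R)=0\).
\end{proof}

\end{document}
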